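\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\Gr}{\mathcal{S}_{M,r}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hs}[1]{\lVert #1\rVert_{S_2}}
\newcommand{\op}[1]{\lVert #1\rVert_{S_\infty}}
\newcommand{\dl}{\delta_{C,M,\sigma^2,r}}

\title{Accuracy of empirical projections of Gaussian matrices\\ by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X=C+\rE$, where $C\in\R^{M\times M}$ is deterministic and $\rE$ has independent $\mathcal N(0,\sigma^2)$ entries. Rohde bounded, in terms of the singular values of $C$, the expected amount by which the best rank-$r$ projection of $X$ exceeds the best deterministic one in squared Hilbert--Schmidt norm. We give a self-contained proof of this bound in about one page. A single application of convexity reduces the problem to matrices $C$ of rank at most $r$, where it is solved by Pythagoras' theorem. The resulting bound is stronger than the original one, as it does not involve the $r-1$ largest singular values of $C$. The same orthogonal decomposition gives the lower bound $\sigma^2r(M-r)$ for every $C$, which confirms a conjecture of Rohde.
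\end{abstract}

\section{Introduction}

A fixed projection of rank one retains, on average, the amount $M$ of the squared Hilbert--Schmidt norm of a standard Gaussian $M\times M$-matrix. The best such projection, chosen after the matrix has been seen, retains $(4+o(1))M$. \citet{rohde} studied this surplus for matrices with a mean and for projections of any rank. Let
\begin{equation}\label{eq:model}
X\ =\ C+\rE ,
\end{equation}
where $C\in\R^{M\times M}$ is deterministic with singular values $\lambda_1\geq\dots\geq\lambda_M$, and the entries of $\rE$ are independent $\mathcal N(0,\sigma^2)$ variables, $\sigma>0$. Write $\Gr$ for the set of orthogonal projections of rank $r$ in $\R^M$. Let $\hat\pi_r$ maximize $\hs{QX}$ and let $\pi_r$ maximize $\hs{QC}$ over $Q\in\Gr$. The quantity of interest is
\[
\dl\ :=\ \E\hs{\hat\pi_rX}^2-\E\hs{\pi_rX}^2 .
\]
Put $\Delta_r:=\sum_{i=r+1}^{2r}\lambda_i^2$, with $\lambda_i:=0$ for $i>M$. Fractions with denominator zero are read as $\infty$. The main result of \citet[Theorem 5.1]{rohde} is the following.

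\begin{theorem}[Rohde]\label{thm:rohde}
If $\mathrm{rank}(C)\geq r$ and $r\leq M-r$, then
\[
\dl\ \lesssim\ \sigma^2rM\big(\mathrm{I}+\min(\mathrm{II},\mathrm{III})\big),
\]
where
\[
\mathrm{I}=\min\Big(\frac{\lambda_1^2}{\lambda_r^2},\,1+\frac{\lambda_1}{\sigma\sqrt M}\Big),\qquad
\mathrm{II}=\frac{\sqrt{\Delta_r/r}}{\lambda_r}\cdot\frac{\lambda_1}{\sigma\sqrt M},\qquad
\mathrm{III}=\frac{\lambda_1^2}{\lambda_r^2-\lambda_{r+1}^2}.
\]
\end{theorem}

The original proof slices the Grassmann manifold $\Gr$ and treats each slice by entropy bounds, chaining and Gaussian concentration. The simplest proof known to us, and the closest earlier work, is that of \citet{jurczak}. He showed that the noise needs to enter only through its spectral norm, and thereby extended the theorem to iid entries with a fourth moment. His argument combines a trace inequality for differences of projections with two curvature estimates in terms of $\hs{Q-\pi_r}$, taken from Proposition 8.1 of \citet{rohde}. It then optimizes separately over a ball in $\Gr$ and over its complement, with a further case distinction on the size of the noise. A related curvature estimate underlies the basic excess risk bound for principal component analysis in \citet[Proposition 2.2]{reisswahl}.

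We keep Jurczak's idea of working with the spectral norm of the noise, but dispense with the geometry of $\Gr$.
\begin{itemize}
\item No two projections are ever compared. The proof has no curvature estimate, no trace inequality for differences of projections and no partition of $\Gr$.
\item The terms $\mathrm{II}$ and $\mathrm{III}$ come from one convexity inequality, at two values of a scalar parameter.
\item The only random matrix estimate is $\E\op{\rE}^2\lesssim\sigma^2M$. Both earlier proofs use a bound of this kind, and we include its short standard proof.
\end{itemize}
The argument gives more than Theorem \ref{thm:rohde}.

\begin{theorem}[Upper bound]\label{thm:upper}
For all $C\in\R^{M\times M}$ and $1\leq r\leq M$,
\[
\dl\ \leq\ 64\,\sigma^2rM\bigg\{1+\min\bigg(\frac{\sqrt{\Delta_r/r}}{\sigma\sqrt M},\ \frac{\lambda_{r+1}}{\lambda_r-\lambda_{r+1}}\bigg)\bigg\}.
\]
\end{theorem}

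\begin{theorem}[Universal lower bound]\label{thm:lower}
For all $C\in\R^{M\times M}$ and $1\leq r\leq M$,
\[
\dl\ \geq\ \sigma^2r(M-r).
\]
\end{theorem}

Section \ref{sec:pre} fixes the notation and recalls two classical facts. Section \ref{sec:main} states the main inequality and deduces Theorems \ref{thm:upper} and \ref{thm:rohde} from it. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, and Section \ref{sec:stat} records a statistical consequence. The main inequality is proved in Section \ref{sec:proof}. The proof of Theorem \ref{thm:rohde} does not use Sections \ref{sec:lower} and \ref{sec:stat}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The symbol $\lesssim$ hides a universal constant. We write $Y'$ for the transpose of $Y$, and $\hs{Y}$ and $\op{Y}$ for its Hilbert--Schmidt and spectral norms. Fix a singular value decomposition $C=\sum_{i=1}^M\lambda_iU_iV_i'$ and set
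\[
\rho:=\sum_{i\leq r}V_iV_i',\qquad
A:=C\rho=\sum_{i\leq r}\lambda_iU_iV_i',\qquad
B:=C-A=\sum_{i>r}\lambda_iU_iV_i' .
\]
We call $A$ the head and $B$ the tail of $C$. Note that $\rho\in\Gr$ projects onto \emph{right} singular vectors.

\subsection{Two basic observations}
For $Y\in\R^{M\times M}$ define
\[
F(Y)\ :=\ \max_{Q\in\Gr}\hs{QY}^2\ =\ \max_{Q\in\Gr}\tr(QYY').
\]
As a maximum of convex functions, $F$ is convex. By the maximum principle of \citet{fan}, $F(Y)$ is the sum of the $r$ largest squared singular values of $Y$. In particular $F(C)=\hs{A}^2$ and $F(B)=\Delta_r$. Since $\E\hs{\pi_rX}^2=F(C)+\sigma^2rM$,
\begin{equation}\label{eq:delta}
\dl\ =\ \E F(X)-F(C)-\sigma^2rM .
\end{equation}

The second observation is
\begin{equation}\label{eq:norm}
\E\op{\rE}^2\ \leq\ 32\,\sigma^2M .
\end{equation}
We recall the usual net argument (cf.\ \citealp[Lemmas 5.2 and 5.3]{vershynin}). Let $N$ be a maximal $\frac12$-separated subset of the unit sphere of $\R^M$. Comparing volumes gives $|N|\leq5^M$, and maximality gives $\op{\rE}\leq2\max_{v\in N}|\rE v|$. Each $|\rE v|^2/\sigma^2$ is $\chi^2_M$-distributed, so by Jensen's inequality
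\[
\exp\Big(\frac{\E\op{\rE}^2}{16\sigma^2}\Big)\ \leq\ \sum_{v\in N}\E\exp\Big(\frac{|\rE v|^2}{4\sigma^2}\Big)\ \leq\ 5^M2^{M/2}\ \leq\ e^{2M}.
\]

\section{The main result -- a general expectation bound}\label{sec:main}

The idea is to move the tail of $C$ in two opposite directions. If the tail is deleted, the matrix has rank at most $r$, and the effect of noise on $F$ is easy to bound. If the tail is enlarged, $F$ does not change until the tail overtakes $\lambda_r$. The matrix $C$ lies on the segment between these two modifications. Convexity allows us to assign all the noise to the end point without tail, at the price of amplifying it.

\begin{theorem}\label{thm:main}
Let $C\in\R^{M\times M}$ and $1\leq r\leq M$. Let $\rE$ be any centered random $M\times M$-matrix with $\nu:=\big(r\,\E\op{\rE}^2\big)^{1/2}<\infty$. Then
\[
\E F(C+\rE)-F(C)\ \leq\ 2\nu^2+4\nu\sqrt{\Delta_r}.
\]
If $\lambda_r>\lambda_{r+1}$, then also
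\[
\E F(C+\rE)-F(C)\ \leq\ 2\nu^2+2\nu^2\,\frac{\lambda_{r+1}}{\lambda_r-\lambda_{r+1}}.
\]
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:rohde}]
In model \eqref{eq:model} we have $\nu^2\leq32\sigma^2rM$ by \eqref{eq:norm}. Hence Theorem \ref{thm:upper} follows from \eqref{eq:delta} and Theorem \ref{thm:main}. It implies Theorem \ref{thm:rohde}, with constant $128$, because
\[
1\leq\mathrm{I},\qquad
\frac{\sqrt{\Delta_r/r}}{\sigma\sqrt M}=\frac{\lambda_r}{\lambda_1}\,\mathrm{II}\leq\mathrm{II},\qquad
\frac{\lambda_{r+1}}{\lambda_r-\lambda_{r+1}}=\frac{\lambda_{r+1}(\lambda_r+\lambda_{r+1})}{\lambda_r^2-\lambda_{r+1}^2}\leq2\,\mathrm{III}.\qedhere
\]
\end{proof}

\begin{remark}
(i) The improvement is not only in the constant. Let $\mathrm{rank}(C)=r\geq2$, and let $\lambda_1\to\infty$ with $\lambda_r$ fixed. Then the bound of Theorem \ref{thm:rohde} diverges, while that of Theorem \ref{thm:upper} stays equal to $64\sigma^2rM$.

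(ii) For any centered noise, $\E\hs{\pi_rX}^2\geq F(C)$, so Theorem \ref{thm:main} still bounds $\E\hs{\hat\pi_rX}^2-\E\hs{\pi_rX}^2$. For iid entries with variance $\sigma^2$ and fourth moment $m_4$, one can replace \eqref{eq:norm} by Lata{\l}a's inequality $\E\op{\rE}^2\lesssim M(\sigma^2+\sqrt{m_4})$, as stated in \citet[Theorem 4]{jurczak}. This recovers Theorem 3 of that paper in the range $r\leq M-r$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

We return to the Gaussian model \eqref{eq:model}. \citet[Section 6]{rohde} conjectured that no matrix $C$ is more favorable than $C=0$ by more than a constant factor. She proved this for $r=1$ and large $M$, and obtained a partial result for $r>1$ in the limit of large amplitude. We are not aware of an earlier proof of the general case.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The matrix $X\rho=A+\rE\rho$ has rank $r$ almost surely. Let $Q\in\Gr$ be the projection onto its range. By Pythagoras' theorem,
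\[
F(X)\ \geq\ \hs{QX}^2\ =\ \hs{A+\rE\rho}^2+\hs{QB+Q\rE(\id-\rho)}^2 .
\]
The first term has expectation $F(C)+\sigma^2rM$. The projection $Q$ is a function of $\rE\rho$, which is independent of $\rE(\id-\rho)$. Given $Q$, the second term therefore has expectation $\hs{QB}^2+\sigma^2r(M-r)$. Now apply \eqref{eq:delta}.
\end{proof}

\begin{corollary}[Rohde's conjecture]
For all $1\leq r\leq M$,
\[
\inf_{C\in\R^{M\times M}}\dl\ \geq\ \tfrac1{64}\,\delta_{0,M,\sigma^2,r}.
\]
\end{corollary}

\begin{proof}
If $r\leq M/2$, then $\delta_{0,M,\sigma^2,r}\leq r\,\E\op{\rE}^2\leq64\sigma^2r(M-r)$ by \eqref{eq:norm}. If $r>M/2$, then $\delta_{0,M,\sigma^2,r}\leq\E\hs{\rE}^2-\sigma^2rM=\sigma^2M(M-r)\leq2\sigma^2r(M-r)$. In both cases Theorem \ref{thm:lower} gives the claim.
\end{proof}

\section{A consequence for statistical estimation}\label{sec:stat}

By \eqref{eq:delta}, $\dl$ is the bias of $F(X)-\sigma^2rM$ as an estimator of $\sum_{i\leq r}\lambda_i^2$. Theorems \ref{thm:upper} and \ref{thm:lower} determine its order whenever $\lambda_{r+1}$ is small compared with either $\lambda_r$ or the noise.

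\begin{corollary}
If $r\leq M-r$ and $\lambda_{r+1}\leq\max\big(\lambda_r/2,\,\sigma\sqrt M\big)$, then
\[
\tfrac12\,\sigma^2rM\ \leq\ \dl\ \leq\ 128\,\sigma^2rM .
\]
\end{corollary}

\begin{proof}
Since $\Delta_r\leq r\lambda_{r+1}^2$, the minimum in Theorem \ref{thm:upper} is at most $1$. The lower bound is Theorem \ref{thm:lower} with $M-r\geq M/2$.
\end{proof}

This covers the estimation of $\hs{C}^2$ for every $C$ of rank at most $r$, however spread out its singular values are.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The matrix without tail}
Let $G\in\R^{M\times M}$ and $Q\in\Gr$. Split $Q(A+G)$ by multiplying with $\rho$ and $\id-\rho$ from the right. Since $A\rho=A$, Pythagoras' theorem gives
\begin{align*}
\hs{Q(A+G)}^2\ &=\ \hs{Q(A+G\rho)}^2+\hs{QG(\id-\rho)}^2\\
&\leq\ \hs{A+G\rho}^2+\hs{QG}^2\\
&\leq\ \hs{A}^2+2\,\tr(A'G\rho)+2r\op{G}^2 .
\end{align*}
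The last step uses that $G\rho$ and $QG$ have rank at most $r$ and spectral norm at most $\op{G}$. Take the maximum over $Q$ and put $G=\tau\rE$ with $\tau>0$. The linear term is centered and $\hs{A}^2=F(C)$, so
\begin{equation}\label{eq:head}
\E F(A+\tau\rE)\ \leq\ F(C)+2\tau^2\nu^2 .
\end{equation}

\subsection{The convexity step}
For every $s>0$, the identity $C=A+B$ gives
\[
C+\rE\ =\ \frac1{1+s}\,\big(C+sB\big)\ +\ \frac s{1+s}\,\Big(A+\frac{1+s}{s}\,\rE\Big).
\]
By convexity of $F$ and \eqref{eq:head} with $\tau=(1+s)/s$,
\begin{equation}\label{eq:master}
\E F(C+\rE)-F(C)\ \leq\ \frac{F(C+sB)-F(C)}{1+s}\ +\ 2\nu^2\Big(1+\frac1s\Big).
\end{equation}

\subsection{Choosing the parameter}
Since $CB'=BB'$, we have $(C+sB)(C+sB)'=CC'+s(2+s)BB'$. By the trace formula for $F$,
\[
F(C+sB)-F(C)\ \leq\ s(2+s)F(B)\ \leq\ 2s(1+s)\Delta_r .
\]
So the right-hand side of \eqref{eq:master} is at most $2\nu^2+2\nu^2/s+2s\Delta_r$. The infimum of this over $s>0$ is $2\nu^2+4\nu\sqrt{\Delta_r}$, which is the first bound.

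Now let $\lambda_r>\lambda_{r+1}$. The singular values of $C+sB$ are
\[
\lambda_1,\dots,\lambda_r,\ (1+s)\lambda_{r+1},\dots,(1+s)\lambda_M .
\]
Hence $F(C+sB)=F(C)$ whenever $(1+s)\lambda_{r+1}\leq\lambda_r$, and the first term on the right of \eqref{eq:master} vanishes. The infimum of $1/s$ over these $s$ is $\lambda_{r+1}/(\lambda_r-\lambda_{r+1})$, which gives the second bound.\hfill$\square$

\end{document}
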